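# A short proof of the sharp oracle inequality for aggregation of affine estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the PAC-Bayesian bound of Dalalyan and Salmon for the exponentially weighted aggregate of affine estimators under heteroscedastic Gaussian noise. We write Stein's risk estimate as $g^\top h+\ell$, where each of $g$, $h$ and $\ell$ is simply averaged when estimators are mixed. Both parts of the theorem then follow from Chebyshev's association argument and a two-line comparison of two constituent estimators. The family may be uncountable and unbounded, and the temperatures are the original ones. The printed statement needs a correction when the noise covariance is estimated and, in its second part, when the matrices have negative eigenvalues. We give counterexamples, and we cover these cases by one explicit additional term.

## 1. Introduction

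Exponential weighting combines a family of estimators into one that is nearly as accurate as the best of them. Under Gaussian noise, this can remain true even when the estimators and their weights are computed from the same observations. For affine estimators, the basic result of this kind is Theorem 1 of Dalalyan and Salmon [5]. The purpose of this paper is to give it a short and complete proof.

### 1.1. Historical remarks and motivation

George [6] applied Stein's unbiased risk estimate [13] to mixtures of shrinkage estimators. Leung and Barron [9] obtained by this method a sharp oracle inequality for mixtures of projections. Dalalyan and Salmon [5] extended it to affine estimators, general covariance matrices and continuous priors. Their computation reappears, for diagonal filters, in Chernousova, Golubev and Krymova [2].

Later work has mostly addressed neighboring questions. The short proof of Dalalyan [4] and the localized bound for exponential weights of Mourtada, Vaškevičius and Zhivotovskiy [11] concern deterministic constituents. Dai, Rigollet, Xia and Zhang [3], Bellec [1] and Montuelle and Le Pennec [10] treat affine estimators in deviation, using $Q$-aggregation or extra penalties. Peng [12] studies their convex and linear aggregation. For the theorem considered here, we know of no earlier proof simpler than that of [5].

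That proof differentiates the posterior weights and then bounds the resulting term by expanding around the aggregate. We avoid both operations by working with unnormalized weights, in which mixing is linear. The hypotheses on the matrices are then used on two estimators at a time, in a step where neither the prior nor the aggregate appears.

### 1.2. Notation

The observation is $Y=f+\xi\in\mathbb R^n$, where $f$ is unknown and $\xi\sim\mathcal N(0,\Sigma)$. The matrix $\Sigma$ may be singular. We write $\|\cdot\|$ for the Euclidean norm, $\|v\|_n^2=\|v\|^2/n$, and $\|\cdot\|_{\rm op}$ for the spectral norm. The symbols $I$, $\preceq$ and $\mathcal K$ stand for the identity matrix, the semidefinite order and the Kullback–Leibler divergence.

The constituent estimators are
$$\hat f_\lambda=A_\lambda Y+b_\lambda,\qquad\lambda\in\Lambda,$$
where the deterministic matrix $A_\lambda$ and vector $b_\lambda$ depend measurably on $\lambda$. Their risks are $r_\lambda=\mathbb E\|\hat f_\lambda-f\|_n^2$.

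### 1.3. Organization of the paper

Section 2 defines the aggregate and states the theorem. Section 3 explains the correction to the printed statement and compares the two proofs. Section 4 concludes. The whole proof is in the Appendix, which does not depend on Section 3.

## 2. Aggregation of estimators: Main result

### 2.1. Exponentially weighted aggregate (EWA)

Let $\pi$ be a probability measure on $\Lambda$, let $\beta>0$, and let $\hat r_\lambda$ be an estimate of $r_\lambda$. The posterior and the aggregate are
$$\hat\pi(d\lambda)=\frac{e^{-n\hat r_\lambda/\beta}\,\pi(d\lambda)}{\int e^{-n\hat r_\mu/\beta}\,\pi(d\mu)},\qquad \hat f_{\rm EWA}=\int\hat f_\lambda\,\hat\pi(d\lambda).\tag{2.1}$$
This definition presupposes that the two integrals converge absolutely, almost surely.

Let $\widehat\Sigma$ be an unbiased estimator of $\Sigma$, independent of $Y$. The two risk estimates used in [5] are
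$$\hat r_\lambda^{\rm unb}=\|Y-\hat f_\lambda\|_n^2+\frac2n\operatorname{Tr}(\widehat\Sigma A_\lambda)-\frac1n\operatorname{Tr}\widehat\Sigma,\qquad 
\hat r_\lambda^{\rm adj}=\hat r_\lambda^{\rm unb}+\frac1nY^\top(A_\lambda-A_\lambda^2)Y.$$
Their means are
$$\mathbb E\hat r_\lambda^{\rm unb}=r_\lambda,\qquad 
\mathbb E\hat r_\lambda^{\rm adj}=r_\lambda+\frac1n\Big(f^\top(A_\lambda-A_\lambda^2)f+\operatorname{Tr}[\Sigma(A_\lambda-A_\lambda^2)]\Big).\tag{2.2}$$

### 2.2. Main result

Denote by $\hat r_\lambda^\circ$ Stein's estimate, that is, $\hat r_\lambda^{\rm unb}$ computed with the true $\Sigma$. We measure how far $\hat r_\lambda$ falls below it by
$$\Delta=\frac\beta n\,\mathbb E\log\int e^{n(\hat r_\lambda^\circ-\hat r_\lambda)/\beta}\,\pi(d\lambda)\ \in(-\infty,+\infty].$$

**Theorem 1.** *Suppose that every $A_\lambda$ is symmetric and that one of the following holds.*

*(i) The weights use $\hat r_\lambda=\hat r_\lambda^{\rm unb}$ and $\beta\ge8\|\Sigma\|_{\rm op}$. For all $\lambda,\mu$, one has $A_\lambda A_\mu=A_\mu A_\lambda$, $\ A_\lambda\Sigma+\Sigma A_\lambda\succeq0$ and $b_\lambda=0$.*

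*(ii) The weights use $\hat r_\lambda=\hat r_\lambda^{\rm adj}$ and $\beta\ge4\|\Sigma\|_{\rm op}$. For all $\lambda$, one has $A_\lambda\preceq I$ and $A_\lambda b_\lambda=0$.*

*Then, for every probability measure $p$ on $\Lambda$ under which $\lambda\mapsto\mathbb E\hat r_\lambda$ is integrable,*
$$\mathbb E\|\hat f_{\rm EWA}-f\|_n^2\le\int\mathbb E[\hat r_\lambda]\,p(d\lambda)+\frac\beta n\mathcal K(p,\pi)+\Delta.\tag{2.3}$$
*The term $\Delta$ can be omitted whenever $\hat r_\lambda\ge\hat r_\lambda^\circ$ for all $\lambda$. This holds in case (i) if $\widehat\Sigma=\Sigma$, and in case (ii) if $\widehat\Sigma=\Sigma$ and all $A_\lambda\succeq0$.*

The hypotheses (i) and (ii) are exactly those of [5, Theorem 1]. Inserting (2.2), minimizing over $p$ and omitting $\Delta$ gives the two inequalities printed there. The proof in [5] also needs the condition $\hat r_\lambda\ge\hat r_\lambda^\circ$, although the statement leaves it out. Section 3.1 shows that both printed inequalities can fail without it.

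**Remark 1.** In case (i), the proof uses $A_\lambda\Sigma+\Sigma A_\lambda\succeq0$ only through the bound
$$v^\top\Sigma(I-A_\lambda)v\le\|\Sigma\|_{\rm op}\|v\|^2,\qquad v\in\mathbb R^n.$$
This bound also holds, whatever $\Sigma$ is, when $0\preceq A_\lambda\preceq2I$. Thus (i) extends to shrinkage filters that are diagonal in a common orthonormal basis unrelated to the noise. In [5] such filters are handled by (ii), at the cost of the extra term in (2.2).

## 3. Discussion

### 3.1. Assumptions on $\widehat\Sigma$ and on the sign of $A_\lambda$

Lemma 2 of [5] requires $\hat r_\lambda\ge\hat r_\lambda^\circ$. When it is applied there, $\hat r_\lambda^{\rm unb}$ is identified with $\hat r_\lambda^\circ$, and $A_\lambda-A_\lambda^2\succeq0$ is inferred from $A_\lambda\preceq I$. The following examples show that neither gap can be closed by a better argument. In both, $\Sigma=I$, $f=0$ and $b_\lambda=0$.

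*Estimated covariance.* Take $A_0=0$, $A_1=I$ and the uniform prior. Let $\widehat\Sigma$ equal $0$ or $2I$ with probability $1/2$ each, independently of $Y$. The two risk estimates coincide, and for $\beta=8$ both (i) and (ii) are satisfied. With $p$ the point mass at $0$, the printed inequalities bound the risk by $(8\log2)/n$.

On the event $\widehat\Sigma=0$, however, $\hat r_1=0\le\hat r_0$. Hence $\hat f_{\rm EWA}=\theta Y$ with $\theta\ge1/2$ on this event, and the risk is at least $1/8$. This exceeds the bound for every $n\ge45$.

*Negative eigenvalues.* Take $\widehat\Sigma=\Sigma$ and a family consisting of the single matrix $A=-I$, which (ii) allows. The risk is $1$, whereas the printed bound is $\mathbb E\hat r^{\rm adj}=-1$. Here $\Delta=2$, and (2.3) is an equality.

### 3.2. Relation to previous work

We keep the first and last steps of [9, 5], namely Stein's lemma and the entropy bound given by Jensen's inequality. The simplification concerns everything between them, which is the bulk of the earlier proof.

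- In [5], Stein's estimate for the aggregate is computed by a bias–variance decomposition, a differentiation of the normalized weights and a recentering. Here the product rule and linearity give an equivalent identity, already in the form of a comparison of pairs.
- For (i), [5] introduces the random matrix $\int A_\lambda\,\hat\pi(d\lambda)$, transfers commutation and positivity to it, expands around it, and treats the resulting terms separately. Here it is enough to factor the difference of the squares of two fixed matrices.
- In [5], each part has its own computation under the posterior. Here the parts differ only in the gradient of $\hat r_\lambda$.

The ingredients have a long history. Stein [13] expressed the risk estimate of $y+\nabla\log m(y)$ through the derivatives of $m$ divided by $m$, and George [6] exploited the linearity of these derivatives under mixing. Formula (A.2) below adapts this idea to estimators that need not be logarithmic gradients of their weights. Symmetrizing over two copies of the index is the classical proof of Chebyshev's association inequality [8].

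For projections with $\Sigma=\sigma^2I$ and $\beta=4\sigma^2$, the vectors $h_\lambda$ of Lemma 2 vanish, and the lemma reduces to the exact identity of Leung and Barron [9]. A term of the same form as $\Delta$ occurs in the proof of [5, Theorem 2].

## 4. Summary and future work

At the temperatures of Theorem 1, Stein's estimate for the aggregate never exceeds the posterior mean of Stein's estimates for the constituents. This can be checked on pairs, and the oracle inequality follows by Jensen's inequality. It would be useful to know which estimators $\widehat\Sigma$ allow $\Delta$ to be removed by raising the temperature. For projections with unknown variance, related results are due to Giraud [7].

## Appendix: Proof of the main theorem

### A.1. Stein's lemma

We describe an estimator $y-g(y)$ by its residual $g$, and put
$$S[g]=\|g\|^2-2\operatorname{div}(\Sigma g)+\operatorname{Tr}\Sigma.$$

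**Lemma 1** (Stein [13])**.** *If $g:\mathbb R^n\to\mathbb R^n$ is $C^1$, and $g$ and its first derivatives grow at most polynomially, then $\mathbb E\|Y-g(Y)-f\|^2=\mathbb E\,S[g](Y)$.*

*Proof.* Expand $\|\xi-g(Y)\|^2$ and use $\mathbb E[\xi^\top g(Y)]=\mathbb E[\operatorname{div}(\Sigma g)(Y)]$. The latter is integration by parts in a standard Gaussian vector $z$, with $\xi=\Sigma^{1/2}z$. ∎

### A.2. An identity for mixtures

**Lemma 2.** *Let $w_\lambda:\mathbb R^n\to(0,\infty)$ and $g_\lambda:\mathbb R^n\to\mathbb R^n$ be $C^1$ functions, measurable in $\lambda$. Suppose that they and their first derivatives are locally bounded, uniformly in $\lambda$. Put*
$$w=\int w_\lambda\,\pi(d\lambda),\qquad\hat\pi(d\lambda)=\frac{w_\lambda}{w}\,\pi(d\lambda),\qquad g=\int g_\lambda\,\hat\pi(d\lambda),\qquad h_\lambda=g_\lambda+2\Sigma\frac{\nabla w_\lambda}{w_\lambda}.$$
*Then, at every point of $\mathbb R^n$,*
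$$\int S[g_\lambda]\,\hat\pi(d\lambda)-S[g]=\frac12\iint(g_\lambda-g_\mu)^\top(h_\lambda-h_\mu)\,\hat\pi(d\lambda)\,\hat\pi(d\mu).\tag{A.1}$$

*Proof.* By the product rule,
$$S[g]=g^\top h+\ell,\qquad\text{where}\quad h=g+2\Sigma\frac{\nabla w}{w},\quad\ell=\operatorname{Tr}\Sigma-2\,\frac{\operatorname{div}(\Sigma wg)}{w}.\tag{A.2}$$
The same formula holds with a subscript $\lambda$ throughout. Now $wg$, $wh$ and $w\ell$ are linear in the pair $(w,wg)=\int(w_\lambda,w_\lambda g_\lambda)\,\pi(d\lambda)$, and the boundedness assumption permits differentiation under this integral. So $g$, $h$ and $\ell$ are the $\hat\pi$-means of $g_\lambda$, $h_\lambda$ and $\ell_\lambda$. Both sides of (A.1) therefore equal $\int g_\lambda^\top h_\lambda\,\hat\pi(d\lambda)-g^\top h$. ∎

### A.3. Proof of Theorem 1

Fix $p$ as in the statement, with $\mathcal K(p,\pi)<\infty$. Until the last step, suppose that $A_\lambda$ and $b_\lambda$ are bounded in $\lambda$.

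Condition on $\widehat\Sigma$, which does not change the law of $Y$, and regard $R_\lambda=n\hat r_\lambda$ as a function of the observation $y$. Apply Lemma 2 with
$$B_\lambda=I-A_\lambda,\qquad g_\lambda(y)=B_\lambda y-b_\lambda,\qquad w_\lambda=e^{-R_\lambda/\beta}.$$
Then $\hat f_{\rm EWA}=Y-g(Y)$ and $S[g_\lambda]=n\hat r_\lambda^\circ$.

*Step 1: Comparing two estimators.* With $v=g_\lambda-g_\mu$, the integrand in (A.1) is
$$\|v\|^2-\frac2\beta\,v^\top\Sigma(\nabla R_\lambda-\nabla R_\mu).\tag{A.3}$$

In case (i), $\nabla R_\lambda=2B_\lambda^2y$, so commutation gives $\nabla R_\lambda-\nabla R_\mu=2(B_\lambda+B_\mu)v$. Since $v^\top\Sigma A_\lambda v$ and $v^\top\Sigma A_\mu v$ are nonnegative, (A.3) is at least $\|v\|^2-(8/\beta)\,v^\top\Sigma v\ge0$.

In case (ii), $B_\lambda b_\lambda=b_\lambda$ gives $\nabla R_\lambda=2B_\lambda(B_\lambda y-b_\lambda)+2A_\lambda B_\lambda y=2g_\lambda$. So (A.3) equals $\|v\|^2-(4/\beta)\,v^\top\Sigma v\ge0$.

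*Step 2: Averaging.* By (A.1), Step 1 and Jensen's inequality,
$$S[g]\le\int S[g_\lambda]\,d\hat\pi\le\beta\log\int e^{S[g_\lambda]/\beta}\,d\hat\pi=\beta\log\int e^{n(\hat r_\lambda^\circ-\hat r_\lambda)/\beta}\,d\pi-\beta\log w.$$
By Jensen's inequality again,
$$-\beta\log w\le-\beta\log\int e^{-R_\lambda/\beta}\Big(\frac{dp}{d\pi}\Big)^{-1}dp\le\int R_\lambda\,dp+\beta\mathcal K(p,\pi).$$
Combine the two lines, take expectations using Lemma 1, and divide by $n$. This is (2.3).

If $\hat r_\lambda\ge\hat r_\lambda^\circ$ for all $\lambda$, then $\Delta\le0$ by its definition. The two instances in the theorem hold because $\widehat\Sigma=\Sigma$ gives $\hat r_\lambda^{\rm unb}=\hat r_\lambda^\circ$, and $0\preceq A_\lambda\preceq I$ gives $A_\lambda-A_\lambda^2\succeq0$.

*Step 3: Integrability and unbounded families.* For a bounded family, $w_\lambda g_\lambda$ and the first derivatives of $w_\lambda$ and $w_\lambda g_\lambda$ have norm at most $C(1+\|y\|^2)w_\lambda$, with $C$ independent of $\lambda$. The same bounds follow for $w$ and $wg$ by integration. Hence $g=(wg)/w$ meets the growth condition of Lemma 1. Moreover $|R_\lambda|\le C(1+\|Y\|^2+\|\widehat\Sigma\|_{\rm op})$, which justifies Fubini's theorem in Step 2.

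For a general family, let $\pi_k$ and $p_k$ be $\pi$ and $p$ conditioned on $\Lambda_k=\{\lambda:\|A_\lambda\|_{\rm op}+\|b_\lambda\|\le k\}$, with $k$ large. Inequality (2.3) holds for $(\pi_k,p_k)$, with a finite last term $\Delta_k\le\Delta-(\beta/n)\log\pi(\Lambda_k)$. The same comparison, made before taking expectations, shows that $\Delta$ is well defined. By dominated convergence, the first two terms of the bound tend to those for $(\pi,p)$, and the aggregates tend to $\hat f_{\rm EWA}$ almost surely. Fatou's lemma gives (2.3). ∎
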